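\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Del Pezzo fibrations after a Frobenius base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Bernasconi and Tanaka on
three-dimensional del Pezzo fibrations in characteristic $p$: the bound on the
torsion index of relatively numerically trivial line bundles, and the existence
of purely inseparable sections of bounded degree. Both rest on one statement
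about a Frobenius base change of the generic fibre. The resulting torsion bound
is the square root of the original one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Mori fibre space in characteristic zero, a line bundle that is numerically
trivial on the fibres comes from the base. Tanaka \cite{Tan16} found threefolds
fibred over curves for which this fails in characteristics two and three.
Bernasconi and Tanaka \cite{BT22} then bounded the order of such a line bundle.
This paper gives a simpler proof of their theorem, with a better bound.

All our constants are expressed by the largest power $q=p^e$ of the
characteristic that does not exceed five:
\[
q=4\quad(p=2),\qquad q=p\quad(p=3,5),\qquad q=1\quad(p\geq 7).
\]
By a \emph{del Pezzo fibration} we mean a projective morphism $\pi\colon V\to B$
from a normal threefold to a smooth curve, over an algebraically closed field of
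characteristic $p>0$, such that $\pi_*\MO_V=\MO_B$ and $-(K_V+\Delta)$ is
$\pi$-nef and $\pi$-big for some effective $\Q$-divisor $\Delta$ with
$(V,\Delta)$ klt.

\begin{thm}[Theorem \ref{t-torsion}]\label{i-torsion}
Every $\pi$-numerically trivial Cartier divisor $L$ on a del Pezzo fibration
$\pi\colon V\to B$ satisfies $qL\sim_\pi 0$.
\end{thm}

This contains \cite[Theorem 1.1]{BT22}, which asserts $q^2L\sim_\pi0$ when $V$ is
$\Q$-factorial and $\pi$ is a $(K_V+\Delta)$-Mori fibre space. The method also
gives their second theorem, \cite[Theorem 1.2]{BT22}.

\begin{thm}[Theorem \ref{t-section}]\label{i-section}
A del Pezzo fibration $\pi\colon V\to B$ contains a curve $C$ such that $C\to B$
is surjective and purely inseparable of degree at most $q$. For $p\geq7$, this
map is an isomorphism. When $B$ is rational, $V$ is rationally chain connected.
\end{thm}

The generic fibre of $\pi$ is a surface of del Pezzo type over the $C_1$-field
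$K(B)$. Here is what we need to know about it.

\begin{thm}[Theorem \ref{t-key}]\label{i-key}
Let $X$ be a surface of del Pezzo type over a $C_1$-field $k=H^0(X,\MO_X)$ of
characteristic $p$. Run a minimal model program on its minimal resolution, ending
with a Mori fibre space $S$. Let $T$ be the base of $S$ if that base is a curve,
and let $T=S$ otherwise. Then the normalisation $T'$ of $T\times_kk^{1/q}$ is
geometrically normal and geometrically rational, and $H^i(T',\MO_{T'})=0$ for
$i>0$.
\end{thm}

\subsection{Sketch of the proofs}

\subsubsection{Theorem \ref{i-key}}
Suppose that $A=-K_S$ is nef. The conductor of $S_{\kb}$ then has $A$-degree at
most two. A curve along which the surface is still not smooth after normalised
base change to $k^{1/q}$ occurs in the conductor at least three times, so it has
$A$-degree zero. This forces $T'$ to be geometrically normal.

If $-K_S$ is not nef, then a curve of genus zero covers $T$ with degree at most
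five, and we apply L\"uroth's theorem.

\subsubsection{Theorems \ref{i-torsion} and \ref{i-section}}
Theorem \ref{i-key} yields a cover of $V$ of degree $q$ whose generic fibre
trivialises $L$ and has $\chi(\MO)=1$. On this cover, $L$ is locally a rational
multiple of a fibre. The coefficient is an Euler characteristic, hence an
integer, and Theorem \ref{i-torsion} follows by pushing forward.

For Theorem \ref{i-section} we need a $k^{1/q}$-point of $S$. We find it on a
conic, unless $S$ is geometrically a del Pezzo surface with canonical
singularities. That case reduces to classical results on $C_1$-fields.

\subsection{Related results}

\subsubsection{Earlier proofs}
In \cite{BT22}, the torsion bound depends on the existence of inseparable
sections. Through this it depends on the geometric normality theorem of
Fanelli--Schr\"oer \cite{FS20}, on Schr\"oer's classification of twisted rational
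double points \cite{Sch08}, and on a long analysis of conic bundles in
characteristic two that uses Ejiri's positivity theorem. None of these is used
here, nor is any result of \cite{BT22}. We also prove directly the conductor
estimate and the geometric rationality that \cite{BT22} quotes. Our proof of
Theorem \ref{i-torsion} does not use sections and is independent of
Section \ref{s-points}. We work only over $C_1$-fields, so we do not recover the
results of \cite{BT22} on surfaces over arbitrary fields.

For terminal $K_V$-Mori fibre spaces, Bernasconi and Tanaka later obtained
sections and $L\sim_\pi0$ in every characteristic, by way of a classification of
regular del Pezzo surfaces \cite{BT24}.

\subsubsection{Sources of the ideas}
From \cite{BT22} we keep the reduction to Mori fibre spaces, the use of Reid's
extremal ray argument \cite{Rei94}, and the estimate giving the number five
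\cite[Proposition 4.7]{BT22}. In Section \ref{s-points} we also follow
\cite{BT22} in using equations in degree at most four, and in bounding residue
fields by the Jacobian ideal (cf.\ \cite[Lemma 14.2]{FS20}).

Lemma \ref{l-conductor} is a weak local form of the theorems of Tate \cite{Tat52}
and Patakfalvi--Waldron \cite{PW22}. Adding up the conductors of successive
Frobenius base changes is an idea of Tanaka \cite{Tan21}. The bound on the
constant field in Theorem \ref{t-key} has a counterpart in \cite{BD26}. The use of
Euler characteristics to control the divisibility of a fibre is familiar from
\cite{ELW15}.

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}

\begin{enumerate}
\item Varieties, in particular curves and surfaces, are integral. We write $K(X)$
for the function field, $X^N$ for the normalisation, and $X_l$ for the base
change to a field $l$.
\item A normal projective surface $X$ is \emph{of del Pezzo type} if
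$-(K_X+\Delta)$ is nef and big for some effective $\Q$-divisor $\Delta$ with
$(X,\Delta)$ klt.
\item Until the end of Section \ref{s-points}, $k$ is a $C_1$-field of
characteristic $p>0$. This means that every form of degree $n\geq 1$ in more than
$n$ variables has a nontrivial zero. We put $k_i:=k^{1/p^i}$ and
$k':=k_e=k^{1/q}$.
\item We use two properties of $q=p^e$. The first is $(e+1)(p-1)\geq3$. The second
is that $lk'/k'$ is separable whenever $l/k$ is finite of inseparable degree at
most five. Indeed, the $q$-th power of every element of $l$ is then separable
over $k$.
\end{enumerate}

\subsection{$C_1$-fields and conics}\label{ss-conics}

The function field of a curve over an algebraically closed field is $C_1$ (Tsen).
Algebraic extensions of $k$ are $C_1$, and two quadratic forms in five variables
over $k$ have a common nontrivial zero \cite{Lan52,Nag57}.

We have $[k:k^p]\leq p$, because $\sum_{i=0}^pa_ix_i^p$ has no nontrivial zero
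when the $a_i$ are linearly independent over $k^p$. Consequently a normal
projective variety $X$ with $H^0(X,\MO_X)=k$ is geometrically integral. Indeed,
$k$ is algebraically closed in $K(X)$ and $k_1$ is generated by one $p$-th root.
So $K(X)\otimes_kk_1$ is a field, and $K(X)/k$ is separable by MacLane's
criterion. For such $X$ we set
\[
X_i:=(X_{k_i})^N,\qquad X':=X_e=(X_{k'})^N.
\]

A projective Gorenstein curve $C$ with $\deg\omega_C<0$ has $H^1(C,\MO_C)=0$ and
is a plane conic over the field $l=H^0(C,\MO_C)$ \cite[Lemma 10.6]{Kol13}. We
simply call it a \emph{conic}. It satisfies $\deg_k\omega_C=-2[l:k]$, and it has
an $l$-point because $l$ is $C_1$. Its normalisation also has $H^1(\MO)=0$. Thus
$C^N$ is a regular conic with a rational point, that is, a projective line over
its own field of constants.

\subsection{Mori fibre spaces}

We need the minimal model program for regular projective surfaces over a field
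(\cite[Theorem 1.1]{Tan18} and \cite[Theorem 27.1]{Lip69}). If $K_W$ is not
pseudo-effective, then $W$ is obtained by successively blowing up closed points
from a regular projective surface $S$ of one of two kinds:
\begin{enumerate}
\item[(a)] $-K_S$ is ample and $\rho(S)=1$;
\item[(b)] there is a morphism $g\colon S\to T$ to a regular curve such that
$g_*\MO_S=\MO_T$, $\rho(S/T)=1$, and $-K_S$ is $g$-ample.
\end{enumerate}

\begin{nota}\label{n-mfs}
Let $X$ be a surface of del Pezzo type with $H^0(X,\MO_X)=k$, and let $W\to X$ be
its minimal resolution. The pullback of $K_X+\Delta$ is $K_W+\Delta_W$, where
$\Delta_W$ has coefficients in $[0,1)$. Hence $-K_W$ is big, and we may choose
$W\to S$ as above. The pushforward $\Delta_S$ of $\Delta_W$ has coefficients in
$[0,1)$, and $-(K_S+\Delta_S)$ is nef and big. In case (a), put $T:=S$. In both
cases, let $\varphi\colon W\to T$ be the induced morphism.
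\end{nota}

\begin{lem}\label{l-mfs}
We have $R\varphi_*\MO_W=\MO_T$, and every numerically trivial line bundle on $W$
is the pullback of a numerically trivial line bundle on $T$. In case {\rm(b)},
the fibre of $g$ over any $t\in T$ is a conic over $\kappa(t)$.
\end{lem}

\begin{proof}
The first two properties are standard for the blowup of a regular closed point,
so only $g$ needs attention. Its generic fibre is a conic over $K(T)$. By
flatness, every fibre has $\chi(\MO)=1$ over $\kappa(t)$. As $\rho(S/T)=1$, a
closed fibre has the form $nC$ with $C$ prime and $C^2=0$. Adjunction gives
$1=\chi(\MO_{nC})=n\chi(\MO_C)$. Therefore $n=1$ and $C$ is a conic over
$\kappa(t)$. In particular $R^1g_*\MO_S=0$.

A divisor of degree zero on the generic fibre is principal there, by
Riemann--Roch. It is therefore linearly equivalent to a vertical divisor, which
is a pullback because the fibres are integral.
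\end{proof}

\section{Weak del Pezzo surfaces under base change}

In this section we study $S'$ when $-K_S$ is nef and big
(Proposition \ref{p-nef}). We compare a local lower bound for the conductor
(Lemma \ref{l-conductor}) with a global upper bound (Lemma \ref{l-degree}).

\subsection{Two bounds for the conductor}

\begin{lem}\label{l-conductor}
Let $R$ be a discrete valuation ring of characteristic $p$ with fraction field
$F$, and let $u\notin F$ satisfy $u^p\in R$. Let $\widetilde R$ be the integral
closure of $R$ in $F(u)$, with normalised valuation $v$. If
$R[u]\neq\widetilde R$, then every $c$ with $c\widetilde R\subset R[u]$ satisfies
$v(c)\geq p-1$.
\end{lem}

\begin{proof}
The $F$-derivation $\partial=d/du$ preserves $R[u]$. Suppose that it preserves
$\widetilde R$. For $y=\sum_{i=0}^na_iu^i\in\widetilde R$ with $a_i\in F$ and
$n<p$, we get $n!\,a_n=\partial^ny\in\widetilde R\cap F=R$. Induction on $n$ gives
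$y\in R[u]$, contrary to $R[u]\ne\widetilde R$.

So some $x\in\widetilde R$ has $v(\partial x)\leq-1$. Taking the commutator of
$\partial^{p-1}$ with multiplication by $x$, $p-1$ times, gives
\[
(p-1)!\,(\partial x)^{p-1}c
=\sum_{j=0}^{p-1}\binom{p-1}{j}(-x)^{p-1-j}\,\partial^{p-1}(x^jc).
\]
Each $x^jc$ lies in $R[u]$, so the right hand side lies in $\widetilde R$. Hence
$v(c)\geq p-1$.
\end{proof}

\begin{lem}\label{l-degree}
On a smooth projective surface $Z$ over $\kb$, let $A$ be a nef and big divisor
and $E$ an effective divisor with $K_Z+A+E\sim0$. Suppose that every curve
$\sigma$ with $A\cdot\sigma=0$ is rational and is not a $(-1)$-curve. Then $Z$ is
rational. If $E\neq0$, then $A\cdot E=2$ and $Z$ is $\PP^2$ or a Hirzebruch
surface.
\end{lem}

\begin{proof}
If $E=0$, then $Z$ is birationally ruled with $K_Z^2>0$, hence rational.

Otherwise $K_Z+A$ is not nef. By the cone theorem \cite[Theorem 1.24]{KM98}, it is
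negative on some $K_Z$-negative extremal ray. This ray is not spanned by a
$(-1)$-curve, as $A$ has degree at least one on such a curve. By
\cite[Theorem 1.28]{KM98}, either $Z=\PP^2$, or the ray is spanned by a fibre $F$
of a $\PP^1$-bundle over a curve of some genus $\gamma$.

In the first case $A$ and $E$ have degrees one and two in some order. In the
second, $A\cdot F=E\cdot F=1$. Thus $(A-E)^2=0$, and
\[
4A\cdot E=(A+E)^2=K_Z^2=8(1-\gamma).
\]
If $\gamma>0$, all components of $E$ have $A$-degree zero and so are rational.
This is impossible, since one of them dominates the base. Hence $\gamma=0$ and
$A\cdot E=2$.
\end{proof}

\subsection{The normalised base change}

\begin{prop}\label{p-nef}
Let $S$ be a regular projective surface such that $H^0(S,\MO_S)=k$ and $-K_S$ is
nef and big. Put $Y:=(S_{\kb})^N$, and write $A$ for any pullback of $-K_S$.
\begin{enumerate}
\item The surface $Y$ is rational.
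\item The surface $S'$ is smooth over $k'$ at the generic point of every curve $C$
with $A\cdot C>0$.
\item Suppose that $-K_S$ is ample. Then $S'_{\kb}=Y$. Moreover, either $S_{\kb}$
is normal with canonical singularities, or $A$ is very ample on $Y$ and
$(K_Y+A)\cdot A=-2$.
\end{enumerate}
\end{prop}

\begin{proof}
The base change of a normal surface to a larger field is Cohen--Macaulay, and
Gorenstein in codimension one. Let $D_i\geq0$ be the conductor divisor of the
normalisation $S_{i+1}\to(S_i)_{k_{i+1}}$. By duality for finite morphisms,
$K_{S_{i+1}}+D_i$ is the pullback of $K_{S_i}$. The same holds for
$Y\to(S_{e+1})_{\kb}$. Adding these formulas, we obtain
\[
K_Y+A+D\sim0,
\]
where $D$ is the sum of the last conductor and the pullbacks of $D_0,\dots,D_e$.
If $D=0$, then all these normalisations are isomorphisms by Serre's criterion,
and $Y=S_{\kb}$.

On the minimal resolution $\mu\colon Z\to Y$, write $K_Z+A+E\sim0$ with
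$\mu_*E=D$. Since $-E$ is $\mu$-nef, the negativity lemma gives $E\geq0$.

We claim that every curve $\sigma\subset Z$ with $A\cdot\sigma=0$ is rational. Its
valuation restricts to a discrete valuation of $K(S)$ whose residue field has
transcendence degree one over $k$. By Zariski's lemma
\cite[Theorem 8.3.26]{Liu02}, this is the valuation of a curve $\sigma_0$ that
either lies on $S$ or is exceptional for a sequence of blowups of closed points.
In the first case $K_S\cdot\sigma_0=0$, so $\sigma_0^2<0$ by the Hodge index
theorem, and $\sigma_0$ is a conic by adjunction. In the second case it is a
projective line. Either way, $K(\sigma_0)=l(s)$ with $l/k$ finite. As $\kb$ is
purely inseparable over the separable closure of $k$, the field $K(\sigma)$ is
purely inseparable over $K(\sigma_0)\kb=\kb(s)$. Hence
$K(\sigma)=\kb(s^{1/p^n})$ for some $n$, as claimed.

Successively contracting $(-1)$-curves of $A$-degree zero preserves this
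property, the relation $K_Z+A+E\sim0$, and the number $A\cdot E$.
Lemma \ref{l-degree} now gives (1), together with
\begin{equation}\label{e-two}
A\cdot D=A\cdot E\leq2.
\end{equation}

For (2), identify the underlying spaces of the $S_i$, and suppose that $S_e$ is
not smooth at the generic point $\xi$ of $C$. Then none of $S_0,\dots,S_e$ is
smooth at $\xi$. Geometric regularity over $k_i$ is equivalent to regularity after
base change to $k_i^{1/p}$ \cite[$0_{\rm IV}$, 22.5.8]{EGA}. So
$\MO_{S_i,\xi}\otimes_{k_i}k_{i+1}$ is not normal for $0\leq i\leq e$. By
Lemma \ref{l-conductor}, each of $D_0,\dots,D_e$ has coefficient at least $p-1$ at
$\xi$. As $A$ is nef and Cartier and $A\cdot C>0$, we get
\[
A\cdot D\geq(e+1)(p-1)\geq3,
\]
which contradicts \eqref{e-two}.

Finally, let $-K_S$ be ample. By (2) and Serre's criterion, $S'_{\kb}$ is normal,
so it equals $Y$. The curves of $A$-degree zero on $Z$ are the $\mu$-exceptional
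ones, so Lemma \ref{l-degree} applies to $Z$ itself. If $E=0$, then $Y=S_{\kb}$ and
$\mu$ is crepant. Otherwise $(K_Y+A)\cdot A=-2$, and $Y$ is $\PP^2$, a Hirzebruch
surface, or the contraction of the negative section of one. These are toric
surfaces, on which every ample Cartier divisor is very ample.
\end{proof}

\section{Numerically trivial line bundles on surfaces of del Pezzo type}

We now prove Theorem \ref{i-key}. From it we construct a cover of $X$ with
$\chi(\MO)=1$ that trivialises all numerically trivial line bundles
(Corollary \ref{c-cover}).

\begin{thm}\label{t-key}
In Notation \ref{n-mfs}, $T'$ is geometrically normal and geometrically rational
over $k'$, and $H^i(T',\MO_{T'})=0$ for $i>0$. If $T$ is a curve, then
$T'\simeq\PP^1_{k'}$.
\end{thm}

\begin{proof}
If $T=S$, then $T'_{\kb}=Y$ is normal and rational by Proposition \ref{p-nef}.
The group $H^1(Y,\MO_Y)$ injects into $H^1(\MO)$ of a resolution, so it vanishes.
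The group $H^2(Y,\MO_Y)$ vanishes by duality, since $K_Y\sim-A-D$.

Let $T$ be a curve. It suffices to show that $T'_{\kb}\simeq\PP^1_{\kb}$, for then
$T'$ is a smooth conic over the $C_1$-field $k'$.

\smallskip\noindent\emph{Case 1: $-K_S$ is nef.}
By Proposition \ref{p-nef}(2), every closed fibre of the flat morphism $S'\to T'$
meets the smooth locus of $S'$ over $k'$. Regularity descends along flat local
homomorphisms, so $T'_{\kb}$ is regular. It is rational because the rational
surface $Y$ dominates it.

\smallskip\noindent\emph{Case 2: $K_S\cdot\Gamma>0$ for some curve $\Gamma$.}
Such a curve dominates $T$, say with degree $m$. Let $\alpha\in[0,1)$ be its
coefficient in $\Delta_S$. Then
\begin{equation}\label{e-alpha}
(1-\alpha)K_S\cdot\Gamma+\alpha(K_S+\Gamma)\cdot\Gamma
\leq(K_S+\Delta_S)\cdot\Gamma\leq0.
\end{equation}
Thus $(K_S+\Gamma)\cdot\Gamma<0$, and $\Gamma$ is a conic. With
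$d:=\dim_kH^0(\Gamma,\MO_\Gamma)$, we have $(K_S+\Gamma)\cdot\Gamma=-2d$, while
$K_S\cdot\Gamma$ is a positive multiple of $d$. So \eqref{e-alpha} gives
$\alpha\geq1/3$. The big divisor $-(K_S+\Delta_S)$ has positive degree on the
generic fibre of $g$, which gives $\alpha m<2$. Therefore $m\leq5$.

Write $\Gamma^N\simeq\PP^1_l$. As $T$ is geometrically integral,
$K(T)\otimes_kl$ is a field, and we have inclusions
\[
l\subset K(T)\otimes_kl\subset K(\Gamma)=l(s).
\]
Hence $[l:k]\leq m\leq5$, and $T_l$ is rational over $l$ by L\"uroth's theorem. The
field $l':=lk'$ is separable over $k'$ by \S\ref{ss-notation}(4). So $T'_{l'}$ is a
regular projective curve that is rational over $l'$, and it is therefore
$\PP^1_{l'}$.
\end{proof}

\begin{cor}\label{c-cover}
In Notation \ref{n-mfs}, $\widetilde X:=W\times_TT'$ is a projective surface over
$k'$, and $\widetilde X\to X$ is generically finite of degree $[k':k]$. We have
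$H^0(\widetilde X,\MO_{\widetilde X})=k'$ and
$H^i(\widetilde X,\MO_{\widetilde X})=0$ for $i>0$. Every numerically trivial line
bundle on $X$ becomes trivial on $\widetilde X$.
\end{cor}

\begin{proof}
The finite morphism $T'\to T$ is flat, since $T'$ is Cohen--Macaulay and $T$ is
regular. So $\widetilde X\to W$ is finite and flat. Its generic fibre is the
spectrum of the field $K(W)\otimes_kk'$. This shows that $\widetilde X$ is
integral and gives the degree. By Lemma \ref{l-mfs} and flat base change,
$H^i(\widetilde X,\MO_{\widetilde X})=H^i(T',\MO_{T'})$ for all $i$.

For the last assertion, Lemma \ref{l-mfs} reduces us to a numerically trivial line
bundle on $T'$. It is trivial on a resolution of the normal rational variety
$T'_{\kb}$. Hence it has a nonzero section on $T'_{\kb}$, and so on $T'$. Thus it
is trivial.
\end{proof}

\section{Purely inseparable points on surfaces of del Pezzo type}\label{s-points}

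This section is needed only for Theorem \ref{i-section}. Its goal is
Theorem \ref{t-point}, which is \cite[Theorem 1.4]{BT22}.

\subsection{Regular del Pezzo surfaces}

We use three classical facts. In the last two, $Y$ is a del Pezzo surface over
$\kb$ with canonical singularities.
\begin{enumerate}
\item[(F1)] A smooth projective geometrically rational surface over a $C_1$-field
has a rational point (Manin, Colliot-Th\'el\`ene; see
\cite[Theorem IV.6.8]{Kol96}).
\item[(F2)] We have $h^0(Y,-K_Y)=K_Y^2+1$. For $K_Y^2=2,3,4$, the anticanonical
ring is the coordinate ring of, respectively, a quartic in $\PP(1,1,1,2)$, a cubic
in $\PP^3$, and a complete intersection of two quadrics in $\PP^4$
(\cite{Dem80}, \cite[\S4]{HW81}).
\item[(F3)] If $K_Y^2\geq5$, the $(-2)$-curves of the minimal resolution span a
root subsystem of $A_4$ \cite{Dem80}. So the singular points are of types $A_n$,
with the $n$ summing to at most four. Such a point has formal equation
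$xy=z^{n+1}$ \cite{Art77}.
\end{enumerate}

\begin{prop}\label{p-point}
A regular projective surface $S$ with $H^0(S,\MO_S)=k$ and $-K_S$ ample has a
$k'$-point.
\end{prop}

\begin{proof}
If $k$ is finite, then $S$ is smooth and (F1) applies. Let $k$ be infinite. In the
second alternative of Proposition \ref{p-nef}(3), Bertini's theorem gives a smooth
geometrically connected member of $|A|$ on $S'$. By adjunction it is a conic over
$k'$, so it has a $k'$-point. We may therefore suppose that $S_{\kb}$ has canonical
singularities.

\smallskip\noindent\emph{Case 1: $K_S^2\leq4$.}
If $K_S^2=1$, two distinct members of the pencil $|-K_S|$ are integral and meet
in a $k$-point. In the other degrees, the descriptions in (F2) hold over $k$,
because field extensions preserve the degrees of minimal generators and
relations of a graded algebra. The cubic and the intersection of quadrics have
$k$-points by \S\ref{ss-conics}.

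Let $f(x,y,z,w)$ be the quartic, with $w$ of weight two. If $k$ has a quadratic
extension, with norm form $N$, then $f(x,y,z,N(u,v))$ is a quartic form in five
variables. A nontrivial zero of it gives a point of $S$. If $k$ has no quadratic
extension, then either $f(0,0,0,1)=0$, or $f(1,0,0,w)$ is quadratic and has a root
in $k$.

\smallskip\noindent\emph{Case 2: $K_S^2\geq5$.}
Let $\Sigma\subset S$ be the non-smooth locus, with the scheme structure given by
the Jacobian ideal $\operatorname{Fit}_2\Omega_{S/k}$. Its formation commutes with
base change. By (F3), the local rings of $\Sigma_{\kb}$ are quotients of
$\kb[z]/(z^5)$. For $P\in\Sigma$, the local rings of $\kappa(P)\otimes_k\kb$ are
quotients of these, so $\kappa(P)/k$ has inseparable degree at most five. By
\S\ref{ss-notation}(4), the reduced non-smooth locus $\Sigma'$ of $S_{k'}$ is
\'etale over $k'$.

A singular point of type $A_3$ or $A_4$ is the only one of its type, so it gives a
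$k'$-point of $\Sigma'$. If there is no such point, all singularities are of type
$A_1$ or $A_2$, and these are resolved by one blowup. The blowup of $S_{k'}$ along
$\Sigma'$ is then smooth and geometrically rational, and (F1) applies.
\end{proof}

\subsection{General case}

\begin{thm}\label{t-point}
A surface $X$ of del Pezzo type with $H^0(X,\MO_X)=k$ has a $k'$-point. It is also
geometrically rational.
\end{thm}

\begin{proof}
Take $W$, $S$ and $T$ as in Notation \ref{n-mfs}. A $k'$-point lifts through the
blowup of a regular closed point, whose exceptional curve is a projective line
over the residue field. So it suffices to treat $S$. If $T=S$, we use
Propositions \ref{p-point} and \ref{p-nef}(1).

If $T$ is a curve, Theorem \ref{t-key} gives a closed point $t\in T$ with
$\kappa(t)\subset k'$. The fibre over $t$ is a conic over $\kappa(t)$, so it has a
$\kappa(t)$-point. Next, the generic fibre of $S_{\kb}\to T_{\kb}$ is an integral,
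geometrically irreducible conic over the $C_1$-field $K(T_{\kb})=\kb(s)$. Its
normalisation is thus a projective line over a purely inseparable extension
$\kb(s^{1/p^n})$. Hence $S_{\kb}$ is rational.
\end{proof}

\section{Applications to del Pezzo fibrations}

From now on the ground field $k$ is algebraically closed, and $\pi\colon V\to B$
is a del Pezzo fibration. Its generic fibre $X$ is a surface of del Pezzo type
over the $C_1$-field $K:=K(B)=H^0(X,\MO_X)$. The extension $K':=K^{1/q}$ has degree
$q$.

\begin{thm}\label{t-torsion}
If $L$ is a $\pi$-numerically trivial Cartier divisor on $V$, then
$qL\sim_\pi0$.
\end{thm}

\begin{proof}
Since $\pi_*\MO_V=\MO_B$, the assertion is local on $B$. We replace $B$ by
$\Spec R$, where $R$ is the local ring of a closed point, and show that $qL\sim0$.
The ring $R':=R^{1/q}$ is a discrete valuation ring with fraction field $K'$ and
residue field $k$.

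Take $\widetilde X\subset\PP^N_{K'}$ from Corollary \ref{c-cover}, and let
$\widetilde V$ be the closure of the graph of $\widetilde X\to X$ in
$\PP^N_{R'}\times_RV$. This is an integral scheme, projective and flat over $R'$,
with generic fibre $\widetilde X$. It need not be normal. The projection
$h\colon\widetilde V\to V$ is proper and generically finite of degree $q$. The
closed fibre $G$ of $\widetilde V\to\Spec R'$ is a principal divisor, and
Corollary \ref{c-cover} gives
\[
H^0(\widetilde V,\MO_{\widetilde V})=R',\qquad\chi(\MO_G)=1.
\]

The line bundle $h^*\MO_V(L)$ is trivial on $\widetilde X$. After multiplication
by a power of a uniformiser of $R'$, a generator extends to a section on
$\widetilde V$. Thus $h^*L\sim D$ for an effective Cartier divisor $D$ supported in
$G$. By the projection formula, $qL\sim h_*[D]$, where $[D]$ is the cycle of $D$.

We first check that $L$ is torsion. The divisor $h_*[D]$ is Cartier, numerically
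trivial, and supported on the closed fibre $F$ of $\pi$. Choose the largest
$a\in\Q$ for which $M:=h_*[D]-aF$ is effective. If $M\neq0$, then, as $F$ is
connected, some component of $F$ meets the support of $M$ without lying in it. A
suitable curve in this component has positive intersection with $M$, which is
absurd. So $M=0$, and $nL\sim0$ for some $n>0$.

The effective Cartier divisor $nD$ is therefore cut out by a global function, that
is, by an element of $R'$. Hence $nD=rG$ for an integer $r\geq0$. The sheaf
$\MO_{nD}$ has a filtration with quotients $\MO_D(-jD)$, $0\leq j<n$. On a
projective $k$-scheme, twisting by a numerically trivial line bundle does not
change Euler characteristics \cite[Theorem 9.6.3]{Kle05}. Filtering $\MO_{rG}$ in
the same way, we obtain
\[
n\,\chi(\MO_D)=\chi(\MO_{nD})=\chi(\MO_{rG})=r\,\chi(\MO_G)=r.
\]
So $[D]=\chi(\MO_D)[G]$ is the divisor of a rational function. Then $h_*[D]$ is the
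divisor of its norm, and $qL\sim h_*[D]\sim0$.
\end{proof}

\begin{thm}\label{t-section}
There is a curve $C\subset V$ such that $C\to B$ is surjective and purely
inseparable of degree at most $q$, and is an isomorphism if $p\geq7$. When $B$ is
rational, $V$ is rationally chain connected.
\end{thm}

\begin{proof}
By Theorem \ref{t-point}, $X$ has a closed point whose residue field lies in $K'$.
Let $C$ be its closure in $V$. If $q=1$, then $C\to B$ is finite and birational,
hence an isomorphism.

As $X$ is geometrically rational, a general fibre of $\pi$ is a projective rational
surface, so any two of its points are joined by a chain of rational curves. If $B$
is rational, then so is its purely inseparable cover $C$, and $C$ meets every
fibre. Thus two general points of $V$ are joined by a chain of rational curves.
(If $B$ is not complete, the horizontal curve in such a chain is necessarily not
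complete either.)
\end{proof}

\begin{rem}
For $p=5$, Theorem \ref{t-key}, and with it Theorem \ref{t-torsion}, remains true
with $q=1$. The inequality $(e+1)(p-1)\geq3$ holds with $e=0$, so we only have to
exclude $m=5$ in Case 2 of Theorem \ref{t-key}. There $\alpha<2/5$, so
\eqref{e-alpha} forces $K_S\cdot\Gamma=d$ and $\Gamma^2=-3d$. The divisor
$5K_S+2\Gamma$ has degree zero on the fibres of $g$, whence
(cf.\ \cite[Lemma 5.5]{BM24})
\[
0=(5K_S+2\Gamma)^2=25K_S^2+8d.
\]
This is impossible for $1\leq d\leq5$. Thus $L\sim_\pi0$ whenever $p\geq5$. For
$p=3$, the bound $3L\sim_\pi0$ is optimal by \cite{Tan16}. We do not decide here
whether $4$ can be replaced by $2$ when $p=2$.
\end{rem}

\end{document}
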